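\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
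\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\USp}{USp}

\begin{document}

\title{Sato-Tate groups of abelian varieties in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, valid in every dimension $g$, for a possibly disconnected algebraic group over $\QQ$ to be the algebraic Sato-Tate group of an abelian variety over a number field. We use it to list, for all $g$, the Sato-Tate groups of abelian varieties with geometric endomorphism ring $\ZZ$. We show that a list with no restriction on endomorphisms would settle the inverse Galois problem for totally real fields. Finally, we compute for every $g$ the largest possible order of the component group, which answers a question of Guralnick and Kedlaya. This bound also holds for $\ell$-adic monodromy groups, with no appeal to the Mumford-Tate conjecture.
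\end{abstract}

\maketitle

\section{Introduction}

For $A$ a polarized abelian variety of dimension $g$ over a number field $K$, the \emph{motivic Galois group} $G(A) \subseteq \GSp(2g)_\QQ$ is the group fixing those Hodge tensors of $A$ which are defined over $K$. Its intersection with $\Sp(2g)$ is the \emph{algebraic Sato-Tate group} \cite{bk}, which in turn determines $G(A)$. A compact form of this intersection is the \emph{Sato-Tate group}, which is expected to govern the distribution of the Euler factors of $A$. The aim of this paper is to determine which groups arise in this way as $A$ and $K$ vary.

The identity component of $G(A)$ is the Mumford-Tate group. The possibilities for it are described by work of Satake and Deligne \cite{deligne}, and each of them occurs over a number field \cite{serre, noot}. The difficulty thus lies with the other components. These have been determined for $g \leq 3$, the case $g=1$ being elementary.

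\begin{theorem}[Fit\'e--Kedlaya--Rotger--Sutherland; Fit\'e--Kedlaya--Sutherland] \label{T:low}
Up to conjugacy, there are $52$ Sato-Tate groups of abelian surfaces and $410$ Sato-Tate groups of abelian threefolds.
\end{theorem}

The proofs \cite{fkrs, fks} start from axioms which are necessary but not sufficient. They discard some of the resulting candidates and construct examples for the rest. They also use the fact that for $g \leq 3$ the group is determined by the endomorphisms of $A$ and their Galois action. For $g \geq 4$ this fails, both for the identity component \cite{mumford} and for the component group \cite{clv, ggl}. Our main result replaces the axioms by an exact criterion in every dimension.

To state it, let $G$ be a closed subgroup of $\GSp(2g)_\QQ$ whose identity component $M$ is the Mumford-Tate group of a point $h$ of the Siegel space. Let $X^+$ be the orbit of $h$ under $M(\RR)^+$. Choose a CM point of $X^+$, with Hodge cocharacter $\mu$ and Mumford-Tate torus $T$, and a number field $L$ splitting $T$. Using only class field theory, Langlands \cite{langlands} attaches to each $\sigma \in \Gal(\Qbar/\QQ)$ an element $\beta(\sigma) \in T(\Af \otimes L)$, well defined modulo $T(L)$. Let $M^\dagger$ be the closure in $M(\Af)$ of the stabilizer of $X^+$ in $M(\QQ)$. We call $u \in G(\Af)$ \emph{admissible} if
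\begin{equation} \label{eq:admissible}
u = m \gamma \beta(\sigma) \quad \text{for some $\sigma$, some $m \in M^\dagger$ and some $\gamma \in G(L)$ with } \gamma (\sigma\mu) \gamma^{-1} \in X^+.
\end{equation}

\begin{theorem} \label{T:criterion}
The group $G$ is the motivic Galois group of an abelian variety over a number field, with Hodge structure in $X^+$, if and only if some compact subgroup of $G(\Af)$ contains an admissible element of every component of $G$. In that case the abelian variety can be chosen to satisfy the Mumford-Tate conjecture.
\end{theorem}

This condition is global: it can depend on an ideal class (Example~\ref{E:class}). It is nonetheless usable, and it yields a complete list of compact groups for the first Albert type in all dimensions.

\begin{theorem} \label{T:trivial}
The Sato-Tate groups of $g$-dimensional abelian varieties over number fields with geometric endomorphism ring $\ZZ$ correspond bijectively, up to conjugacy, to the following triples $(W, n, \Pi)$.
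\begin{itemize}
\item $W$ is the standard representation of $\Sp(2a)$ with $a \geq 1$; or the spin or half-spin representation of $\Spin(r)$ with $r \geq 11$ and $r \equiv 3,4,5 \pmod 8$; or the $k$-th exterior power representation of $\SL(2k)$ with $k \geq 3$ odd.
\item $n$ is odd and $(\dim W)^n = 2g$.
\item $\Pi$ is a group of order dividing $n$, taken up to isomorphism. In the case of $\SL(2k)$, it may also be the product of such a group with $C_2$.
\end{itemize}
The identity component acts through $W^{\boxtimes n}$, and the component group is $\Pi$.
\end{theorem}

For example, there are three such groups for $g=4$, three for $g=10$, and five for $g=16$. Although the endomorphism field is trivial here, every group of odd order occurs as a component group.

One might hope to drop the restriction on endomorphisms and list all the compact groups, as in Theorem~\ref{T:low}. The next result shows what stands in the way. It explains why Theorem~\ref{T:criterion} takes a group over $\QQ$ as its input.

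\begin{theorem} \label{T:galois}
For each finite group $\Gamma$ of order at least $26$, there is an explicit torus in some $\USp(2g)$ which is a Sato-Tate group if and only if $\Gamma$ is the Galois group over $\QQ$ of a totally real field.
\end{theorem}

One can still ask how large the component group can be. Guralnick and Kedlaya \cite{gk} gave a sharp bound in the sense of divisibility. They expected that for large $g$ the maximum by size comes from twisting a power of an elliptic curve with $j$-invariant $0$. R\'emond \cite{remond} found the maximum for the Galois group of the endomorphism field, which is a quotient of the component group. It is
\[
f(g) := 2\,\alpha(g)\, 6^{g-1} g!, \qquad \alpha(2) = 2,\ \ \alpha(4) = 5,\ \ \alpha(6) = \tfrac{7}{6},\ \ \alpha(g) = 1 \text{ otherwise}.
\]
The question for the component group itself was left open in \cite{gk}. We answer it for every $g$.

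\begin{theorem} \label{T:size}
For $A$ an abelian variety of dimension $g>0$ over a number field, the Sato-Tate group of $A$ and each $\ell$-adic monodromy group of $A$ have at most $f(g)$ components. This bound is attained for every $g$.
\end{theorem}

To prove Theorem~\ref{T:criterion}, we view a Shimura variety of $M$ as a scheme over $\QQ$ rather than over its reflex field. The other components of $G$ then act on the union of its conjugates. The theory of Langlands and Deligne \cite{langlands, dmos} identifies the admissible elements with the stabilizer of a connected component. We conclude by Hilbert irreducibility, as Serre and Noot did for connected groups; an auxiliary linear representation takes the place of the twists used in \cite{fkrs}. To prove Theorem~\ref{T:size}, we apply R\'emond's theorem to the elliptic curves and quaternionic surfaces occurring in $A$. We then add the other isotypic factors one at a time and bound the number of new components. Through \cite{remond} and \cite{collins}, this depends on the classification of finite simple groups.

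We end with a word on what is not proved. Theorems~\ref{T:criterion} and \ref{T:trivial} concern the groups defined by Hodge classes, as in \cite{gk}. These agree with the $\ell$-adic monodromy groups exactly when the Mumford-Tate conjecture holds, and we do not prove that conjecture. Thus every group allowed by those theorems is an $\ell$-adic monodromy group, but the converse is conditional. Theorem~\ref{T:size} is unconditional for both definitions.

\section{Motivic Galois groups}

We first fix notation and collect the standard facts to be used.

\begin{defn}
Number fields are subfields of $\Qbar \subset \CC$, and $\Gamma_K := \Gal(\Qbar/K)$. Let $V$ be a symplectic $\QQ$-vector space of dimension $2g$. Let $\frakH$ be the set of Hodge structures of type $\{(-1,0),(0,-1)\}$ on $V$ for which the form or its negative is a polarization. We identify a Hodge structure with its Hodge cocharacter.

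A \emph{component} of an algebraic group $G$ means a geometric connected component. For $G$ over $\QQ$, an element of $G(\Af)$ is \emph{diagonal} if its image in $\pi_0(G)(\Af)$ lies in $\pi_0(G)(\QQ)$, so that it belongs to a well-defined component. Admissible elements are diagonal. For $M$ connected reductive, $M^{\scn}$ is the simply connected cover of $M^{\der}$.
\end{defn}

\begin{defn} \label{D:motivic}
Let $A$ be a polarized abelian variety over $K$, and identify $H_1(A(\CC), \QQ)$ with $V$ by a similitude. Let $\rho_A\colon \Gamma_K \to \GSp(V)(\Af)$ be the Galois representation, and let $G_\ell(A)$ be the Zariski closure of its $\ell$-adic image. We need the following properties.
\begin{itemize}
\item The group $G(A)^\circ$ is the Mumford-Tate group. Each $\rho_A(\sigma)$ is a diagonal element of $G(A)(\Af)$, and every component contains one of these \cite[Chapters I and II]{dmos}. In particular, $\pi_0(G(A))$ is a constant group scheme and a quotient of $\pi_0(G_\ell(A))$. It is also the component group of the Sato-Tate group \cite{bk}.
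\item The group $G_\ell(A)^\circ$ is reductive, with commutant $\End(A_{\Qbar}) \otimes \QQ_\ell$ \cite{faltings}.
\item The kernel of $\Gamma_K \to \pi_0(G_\ell(A))$ does not depend on $\ell$ \cite{serre}. Its fixed field is the \emph{connected monodromy field} of $A$.
\item The groups $G_\ell(A)^\circ \subseteq G(A)^\circ_{\QQ_\ell}$ have the same connected center \cite[Theorem~1.3.1]{vasiu}. If they are equal for one $\ell$, they are equal for all $\ell$ \cite[Theorem~4.3]{lp}. This equality is the Mumford-Tate conjecture, and it implies $G_\ell(A) = G(A)_{\QQ_\ell}$.
\end{itemize}
\end{defn}

\section{Conjugates of Shimura varieties}
\label{sec:conjugates}

We next interpret admissibility geometrically. Throughout \S\ref{sec:conjugates} and \S\ref{sec:criterion}, let $G$, $M$, $X^+$ and $M^\dagger$ be as in the introduction.

\begin{defn} \label{D:locus}
Let $\Sh$ be the Siegel modular variety at infinite level, a scheme over $\QQ$. Its complex points are the isogeny classes of triples $(A,\lambda,\eta)$, where $\lambda$ is a polarization up to $\QQ^\times$ and $\eta\colon V \otimes \Af \to H_1(A, \Af)$ is a similitude. Choosing a similitude $\theta\colon H_1(A,\QQ) \to V$, we identify the triple with
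\[
[\theta(h_A), \theta \circ \eta] \in \GSp(V)(\QQ) \backslash (\frakH \times \GSp(V)(\Af)).
\]
The group $\GSp(V)(\Af)$ acts on the right, and this action commutes with that of $\Aut(\CC)$.

Let $\calM \subseteq \Sh$ be the locus where $\eta$ carries each $M$-invariant element of $\bigoplus_a \End(V)^{\otimes a}$ to a rational Hodge class. We use the following facts; see \cite[\S 2]{deligne}, \cite[Chapter I]{dmos} and \cite[\S 3]{milne}.
\begin{itemize}
\item Hodge classes on abelian varieties are absolute, so $\calM$ is defined over $\QQ$. It is stable under the diagonal elements of $G(\Af)$, because these preserve the $\QQ$-vector space of $M$-invariant tensors.
\item For $U' \subset M(\Af)$ a neat compact open subgroup, $\calM \to \calM/U'$ is a pro-\'etale $U'$-torsor over a smooth $\QQ$-scheme. Over $\CC$, the base is a disjoint union of arithmetic quotients of hermitian symmetric domains.
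\item The geometric connected component $S$ of $\calM$ containing $[h,1]$ is the connected Shimura variety of $(M, X^+)$. Its complex points are the $[h', m]$ with $h' \in X^+$ and $m \in M^\dagger$.
\item By strong approximation, $M^\dagger$ contains the image of $M^{\scn}(\Af)$. Hence it is normal in $M(\Af)$ with abelian quotient.
\end{itemize}
Let $Z$ be the connected component of the $\QQ$-scheme $\calM$ lying under $S$. Its geometric components are the conjugates $\sigma S$ for $\sigma \in \Gamma_\QQ$.
\end{defn}

\begin{defn} \label{D:beta}
Let $B$ be an abelian variety over $\Qbar$ with $H_1(B,\QQ) = V$ whose Hodge structure is the chosen CM point $\mu \in X^+$. For $\sigma \in \Gamma_\QQ$, consider the isomorphisms from $V$ to $H_1(\sigma B, \QQ)$ which carry each $T$-invariant tensor $s$ to the Hodge class $\sigma s$. They form a $T$-torsor, which has an $L$-point $\phi$ because $L$ splits $T$. The action of $\sigma$ on torsion points gives an $\Af$-point, and we put
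\[
\beta(\sigma) := \phi^{-1} \circ \sigma \in T(\Af \otimes L).
\]
The Hodge cocharacter of $\sigma B$ is $\phi (\sigma\mu) \phi^{-1}$. By a theorem of Deligne, $\beta(\sigma)$ is given modulo $T(L)$ by the formula of Langlands, which involves only $T$, $\mu$ and the Weil group \cite[Chapters III and IV]{dmos}. As $\sigma$ ranges over the stabilizer of $\mu$, these classes are the reflex norms of ideles.
\end{defn}

\begin{lemma} \label{L:stabilizer}
A diagonal element $u \in G(\Af)$ is admissible if and only if $Zu = Z$. In particular, the admissible elements form a group which does not depend on $\mu$ or $L$.
\end{lemma}
\begin{proof}
We have $Zu = Z$ if and only if $\sigma S = Su$ for some $\sigma$. Both sides are geometric components of $\calM$, so this holds if and only if $\sigma[\mu,1] \in Su$. By Definition~\ref{D:locus}, this means that there is a similitude $\theta\colon H_1(\sigma B,\QQ) \to V$ which carries the Hodge structure into $X^+$ and satisfies $\theta \circ \sigma \in M^\dagger u$.

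Given $\theta$, put $\gamma = \theta\phi$. Then $\gamma \beta(\sigma) = \theta \circ \sigma \in M^\dagger u$, so $\gamma \in G(L)$ and \eqref{eq:admissible} holds. Conversely, given \eqref{eq:admissible}, put $\theta = \gamma \phi^{-1}$. This map is defined over $L$. It equals $m^{-1} u \circ \sigma^{-1}$, so it is also defined over $\Af$, and therefore over $\QQ$. It has the required properties.
\end{proof}

\section{Realization of groups}
\label{sec:criterion}

We now prove the criterion and put it in a form convenient for applications.

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
Suppose that $G = G(A)$ for $A$ over $K$ with $h_A \in X^+$, and put $y = [h_A, 1] \in S$. For $\sigma \in \Gamma_K$ we have $\sigma y = y \rho_A(\sigma)$, so $\sigma S = S \rho_A(\sigma)$. By Lemma~\ref{L:stabilizer}, the compact group $\rho_A(\Gamma_K)$ consists of admissible elements. It meets every component.

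Conversely, let $U$ be a compact subgroup as in the statement. Replacing it by a closed subgroup, we may assume that its elements are diagonal. Choose a $U$-stable $\widehat{\ZZ}$-lattice $\Lambda \subset V \otimes \Af$. Let $U' \subset M(\Af)$ be a neat principal congruence subgroup for $\Lambda$; it is normalized by $U$. Let $U_Z$ be the stabilizer of $Z$ in $UU'$. It meets every component of $G$ by Lemma~\ref{L:stabilizer}. It also contains $U' \cap M^\dagger$, whose $\ell$-adic projection contains an open subgroup of $M^{\der}(\QQ_\ell)$.

Let $Y$ be the image of $Z$ in $\calM/U'$. This is a smooth irreducible $\QQ$-variety, and $Z \to Y$ is a torsor under $U_Z \cap U'$. The finite group $\Delta = U_Z/(U_Z \cap U')$ acts on $Y$, though perhaps not faithfully. Let $R$ be the regular representation of $\Delta$, viewed as an affine space over $\QQ$. Let $Y' \subseteq Y \times R$ be the dense open set where $\Delta$ acts freely, and let $Z'$ be its preimage in $Z \times R$. Then
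\[
Z' \to Y'/\Delta
\]
is a connected pro-\'etale $U_Z$-torsor.

Fix a prime $\ell$, and let $U_\ell$ be the $\ell$-adic projection of $U_Z$. This is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. Apply Hilbert irreducibility to the finite connected cover cut out by that subgroup, as in \cite{serre}. We obtain a closed point of $Y'/\Delta$ whose decomposition group surjects onto $U_\ell$. Choose a $\Qbar$-point of $Z'$ above it. After a conjugation, we may assume that its image $y$ in $Z$ lies on $S$. This gives a number field $K$ and a continuous homomorphism $\rho\colon \Gamma_K \to U_Z$, surjecting onto $U_\ell$, such that
\[
\sigma y = y \rho(\sigma) \qquad (\sigma \in \Gamma_K).
\]

Represent $y$ by a triple $(A,\lambda,\eta)$ for which $\eta(\Lambda)$ is the Tate module of $A$. Triples have no nontrivial automorphisms, so the displayed equalities provide a descent datum for $(A,\lambda)$. Thus $A$ has a model over $K$ on which $\Gamma_K$ acts by $\eta \rho \eta^{-1}$. Writing $y = [h', m]$ with $h' \in X^+$ and $m \in M^\dagger$, we get $h_A = h'$ and $\rho_A = m \rho m^{-1}$.

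It follows that $G_\ell(A)^\circ$ contains $M^{\der}_{\QQ_\ell}$. The Mumford-Tate group of $A$ is therefore a subgroup of $M$ containing $M^{\der}$ and $h'$. Every point of $X^+$ then factors through it, so it equals $M$. Since $\rho_A$ takes values in $G$ and meets every component, $G(A) = G$. The equality of connected centers now gives the Mumford-Tate conjecture for $A$.
\end{proof}

\begin{cor} \label{C:coprime}
Suppose that every component of $G$ contains an admissible element. Let $U$ be a compact group of diagonal elements meeting every component. Let $Q$ be the quotient of $M(\Af)$ by the subgroup generated by its admissible elements and $U \cap M(\Af)$. If the abelian group $Q$ is killed by an integer prime to $\#\pi_0(G)$, then $G$ is a motivic Galois group.
\end{cor}
\begin{proof}
By the first hypothesis, every diagonal element preserves the set $Z \cdot M(\Af)$ of components of $\calM$. The quotient of this set by $U \cap M(\Af)$ is a $Q$-torsor. The group $\pi_0(G) = U/(U \cap M(\Af))$ acts on it by affine transformations. Since $H^1(\pi_0(G), Q) = 0$, there is a fixed point, represented by some $Zm$. Each component then contains an element $u \in U$ with $Zmu = Zm$. Apply Theorem~\ref{T:criterion} to $mUm^{-1}$.
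\end{proof}

\begin{example} \label{E:class}
Let $B$ be a simple CM abelian variety with Mumford-Tate torus $T$ and symplectic form $\psi$. Let $T_0$ be the maximal compact subgroup of $T(\Af)$. Choose $t \in T(\Af)$ and $a \in T(\QQ)$ with $t^2 \in aT_0$. The multiplier of $a$ is then $c^2$ for some positive $c \in \QQ$. Equip $V = H_1(B,\QQ)^2$ with the form $\psi \oplus c\psi$, and put
\[
w(x,y) = (ay, x), \qquad G = T \cup wT.
\]
The element $w$ is admissible, and $wt^{-1}$ lies in a compact subgroup. Thus the two requirements of Theorem~\ref{T:criterion} can be met separately. However, the admissible elements of $wT$ are the products of $w$, an element of $T(\QQ)$ and a reflex norm. Since $T(\Af)/T_0$ is torsion-free, $G$ is a motivic Galois group with this Hodge structure if and only if the class of $t$ in $T(\QQ)\backslash T(\Af)/T_0$ is a reflex norm.
\end{example}

\section{Abelian varieties without extra endomorphisms}

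In this section we prove Theorem~\ref{T:trivial}. We refer to the case of $\SL(2k)$ with $k \geq 3$ as \emph{type A}.

\begin{defn} \label{D:omega}
Let $M \subseteq \GSp(V)$ be a group which, over $\Qbar$, is generated by the scalars and the image of $W^{\boxtimes n}$, with $W$ and $n$ as in Theorem~\ref{T:trivial}. Outside type A, let $\Omega$ be the set of the $n$ simple factors. In type A, let $\Omega$ be the set of the $2n$ end nodes of the Dynkin diagram, and let $\iota$ be the opposition involution.

Let $N$ be the normalizer of $M$ in $\GSp(V)$. Since $V$ is absolutely irreducible, $N/M$ is the group of diagram automorphisms fixing the highest weight. This is the symmetric group of $\Omega$ outside type A, and the centralizer of $\iota$ in that group in type A. The conjugacy classes of cocharacters of $M$ with weights $0$ and $1$ on $V$ are also indexed by $\Omega$.
\end{defn}

\begin{lemma} \label{L:necessary}
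If $\End(A_{\Qbar}) = \ZZ$, then $G(A)$ has the shape described in Theorem~\ref{T:trivial}, and the triple $(W,n,\Pi)$ determines it up to conjugacy over $\CC$.
\end{lemma}
\begin{proof}
The description of $M = G(A)^\circ$ is known \cite[\S 4]{pink}; we recall the argument. The representation $V$ is absolutely irreducible, so it is a tensor product over the simple factors of $M_{\Qbar}$. The Hodge cocharacter has only two weights, so it is nontrivial on exactly one factor. Its conjugates generate $M$, so $\Gamma_\QQ$ permutes the factors transitively. Hence $V = W^{\boxtimes n}$. As $V$ is symplectic, $W$ is symplectic and $n$ is odd. The irreducible symplectic representations of simple groups admitting a cocharacter with two weights are those listed.

Complex conjugation acts on the Dynkin diagram by the opposition involution, so $\Gamma_\QQ$ is transitive on $\Omega$ in all cases. The components of $G(A)$ are defined over $\QQ$, so $\Pi = \pi_0(G(A)) \subseteq N/M$ commutes with $\Gamma_\QQ$. It therefore acts freely on $\Omega$. Outside type A, its order thus divides $n$. In type A, the group $\langle \Pi, \iota \rangle$ acts freely, has order dividing $2n$, and has $\iota$ in its center. It is therefore the product of $\langle \iota \rangle$ and a group of odd order, so $\Pi$ has the stated form. Finally, any two free actions of a given group on $\Omega$ are conjugate.
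\end{proof}

\begin{lemma} \label{L:forms}
Let $F$ be a totally real field of odd degree $n$, with a real place $\tau$, and let $W$ be as in Theorem~\ref{T:trivial}. There is a simply connected group $H$ over $F$, of the corresponding type, with the following properties.
\begin{itemize}
\item It is quasi-split at all finite places. It is an inner form of a split group outside type A, and an outer form attached to $F(i)/F$ in type A.
\item It is compact at the real places other than $\tau$. At $\tau$ it is $\Sp(2a,\RR)$, $\Spin(r-2,2)$ or $\mathrm{SU}(2k-1,1)$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
For $\Sp(2a)$, take the quaternion algebra ramified exactly at the $n-1$ real places other than $\tau$, and the unitary group of the standard hermitian form of rank $a$ over it.

For $\Spin(r)$, start with the quadratic form $\langle 1,\dots,1,-1,-1\rangle$ of rank $r$. Its signature is $0$ or $\pm 1$ modulo $8$, so it is split at all finite places. In type A, start with the hermitian form $\langle 1,\dots,1,-1 \rangle$ of rank $2k$ over $F(i)$. It is hyperbolic at all finite places because $k$ is odd. In both cases, make the form positive definite at the real places other than $\tau$. This changes one local invariant at each of $n-1$ places, namely the Hasse invariant or the hermitian discriminant. Since $n-1$ is even, a global form with these localizations exists.
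\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trivial}]
By Lemma~\ref{L:necessary}, it remains to realize each triple. Let $\Pi'$ be the odd part of $\Pi$. By the theorems of Feit--Thompson \cite{ft} and Shafarevich \cite[Theorem~9.6.1]{nsw}, there is a Galois extension $F/\QQ$ with group $\Pi' \times C_{n/\#\Pi'}$. It is totally real because its degree is odd. Put $E = F(i)$ in type A and $E = F$ otherwise, so that $\Pi \subseteq \Gal(E/\QQ)$.

Take $H$ as in Lemma~\ref{L:forms}. The representation $W^{\boxtimes n}$ of $\Res^F_\QQ H$ has Galois-invariant highest weight. Its Tits algebra is split at all finite places, because $H$ is quasi-split there, so it is split over $\QQ$. The representation thus has a model $V$ over $\QQ$, with an invariant symplectic form. Let $M$ be generated by the image and the scalars. The hermitian domain of $H$ at $\tau$ gives an orbit $X^+ \subset \frakH$. Its generic Mumford-Tate group is $M$, because $M^{\ad}$ is $\QQ$-simple. We have $\Omega = \Hom(E,\Qbar)$, on which $\Pi$ acts commuting with $\Gamma_\QQ$. The preimage $G \subseteq N$ of $\Pi$ is thus defined over $\QQ$. We check the three hypotheses of Corollary~\ref{C:coprime}.

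First we construct $U$. For each $\ell$, choose a pinning of the quasi-split group $M_{\QQ_\ell}$, with maximal torus $T_\ell$, and a highest weight vector. For almost all $\ell$, make these choices over $\ZZ_\ell$. Each element of $\Pi$ defines a pinned automorphism, which is induced by a unique element of $G(\QQ_\ell)$ fixing the chosen vector. This lifts $\Pi$ to a group of diagonal elements of $G(\Af)$ normalizing each $T_\ell$. Let $U$ be generated by this lift and the product of the maximal compact subgroups of the $T_\ell(\QQ_\ell)$.

Next, fix $\pi \in \Pi$; we find an admissible element of this component. Since $\Gamma_\QQ$ is transitive on $\Omega$, there is a $\sigma$ such that $\pi$ carries the class of $\sigma\mu$ to that of $\mu$. With $B$ as in Definition~\ref{D:beta}, let $M'$ be the subgroup of $\GL(H_1(\sigma B,\QQ))$ fixing the conjugates of the $M$-invariant tensors. It is an inner form of $M$. The isomorphisms $M'^{\ad} \to M^{\ad}$ inducing $\pi$ on the Dynkin diagram form an $M^{\ad}$-torsor. This torsor has an $\Af$-point, made from $\sigma$ and the lift of $\pi$. It also has a real point carrying the Hodge structure of $\sigma B$ into $X^+$, since a real adjoint Shimura datum is determined by its marked Dynkin diagram \cite[\S 1.2]{deligne}. By the Hasse principle for adjoint groups and real approximation \cite[Theorems~6.22 and 7.7]{pr}, it has a rational point with the same property. By Schur's lemma, this point is induced by a similitude $\theta\colon H_1(\sigma B,\QQ) \to V$. Then $\theta \circ \sigma$ lies in the component $\pi$, and it is admissible by the proof of Lemma~\ref{L:stabilizer}.

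Finally, we bound $Q$. The center of $M$ is $\Gm$, so $M \to M^{\ad}$ is surjective on rational and adelic points. The scalars $\Af^\times = \QQ^\times \widehat{\ZZ}^\times$ die in $Q$. Hence $Q$ is a quotient of the cokernel of $M^{\scn}(\Af) \to M^{\ad}(\Af)$. Outside type A, the center of $M^{\scn}$ is killed by $2$, and so is this cokernel. As $\#\Pi$ is odd, we are done.

In type A we show that $Q$ is trivial. Let $H_1$ be the unitary group of the hermitian form and $H_2$ its group of similitudes, both viewed over $\QQ$. The map $H_2 \to M^{\ad}$ is surjective on adelic points. The Shimura variety of $H_1$ has reflex field $E$. An idele $z$ of $E$ acts on its set of components through the determinant $(z/\overline{z})^{\pm 1}$ \cite[Th\'eor\`eme~2.6.3]{deligne}. By Hilbert's Theorem 90, this action is transitive. The Shimura varieties of $H_1$ and $M$ both map to that of $M^{\ad}$, which is the quotient of the latter by the scalars. It follows that the image of $H_1(\Af)$ dies in $Q$. Every totally positive element of $F$ is the multiplier of a rational similitude. Taking multipliers therefore exhibits $Q$ as a quotient of
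\[
(\Af \otimes F)^\times / F^\times_{>0}\, N_{E/F} (\Af \otimes E)^\times \cong \Gal(E/F).
\]
This group is generated by a unit $z$ at a place $v \mid 2$ which ramifies in $E$. That unit is the multiplier of $\mathrm{diag}(z,\dots,z,1,\dots,1)$ in a hyperbolic basis adapted to $T_2$. The resulting homomorphism $\Res^{F_v}_{\QQ_2} \Gm \to T_2/\Gm$ lifts to $T_2$, because its source is an induced torus. The lift carries $z$ into $U$, so $Q$ is trivial.
\end{proof}

\section{Tori}

We now show that the identity components already encode the inverse Galois problem.

\begin{defn}
Let $\Gamma$ be a group of order $r \geq 26$. The group $\Gamma^{\pm} = \Gamma \times \{\pm 1\}$ acts by signed permutations on the set $\{\pm \frac12\}^{\Gamma}$ of vertices of a cube. Assign distinct positive multiplicities to its orbits. Let $T_\Gamma$ be the compact torus whose character group is spanned by the vertices. Embed it in a unitary symplectic group by taking the vertices as weights, with these multiplicities.
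\end{defn}

\begin{lemma} \label{L:cube}
A signed permutation $w$ preserving every $\Gamma^\pm$-orbit of vertices lies in $\Gamma^\pm$.
\end{lemma}
\begin{proof}
A signed permutation with $c$ cycles on the coordinate axes fixes either $0$ or $2^c$ vertices. Each vertex is fixed by $\gamma^{-1}w$ for some $\gamma \in \Gamma^\pm$. After multiplying $w$ by an element of $\Gamma^\pm$, we may therefore assume that it fixes at least $2^r/2r$ vertices. It then moves at most $2\log_2(2r)$ axes, and acts with sign $+1$ on the others. In particular, $-w$ fixes no vertex.

For $\gamma \neq \pm 1$, the element $\gamma^{-1}w$ fixes at most $2\log_2(2r)$ axes, and hence at most $2r \cdot 2^{r/2}$ vertices. If $w \neq 1$, it moves at least $2^{r-1}$ vertices, and each is fixed by one of these elements. Thus $2^{r-1} \leq (2r)^2\, 2^{r/2}$, which is false for $r \geq 26$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:galois}]
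Suppose that $T_\Gamma$ is the identity component of a Sato-Tate group. Then $\Gamma_\QQ$ acts on its character group, preserving the weights and their multiplicities, and complex conjugation acts by $-1$. By Lemma~\ref{L:cube}, the action is through $\Gamma^\pm$. The Hodge cocharacter defines a linear form taking the values $\pm\frac12$ on the vertices, and such a form is a coordinate up to sign. Its conjugates span the dual space, so $\Gamma_\QQ$ is transitive on the axes and surjects onto $\Gamma^\pm$. The quotient $\Gamma$ cuts out a totally real field.

Conversely, let $F$ be totally real and Galois with group $\Gamma$. The vertices may be identified with the CM types of $F(i)$. Each Galois orbit of CM types determines a simple CM abelian variety whose weights under the Serre torus of $F(i)$ are the members of the orbit, each occurring once. Take the product of these varieties with the chosen multiplicities. Over a sufficiently large number field, its Sato-Tate group is $T_\Gamma$.
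\end{proof}

\section{Estimates for finite groups}

The proof of Theorem~\ref{T:size} needs bounds for three sources of components: the center, the outer automorphisms of the identity component, and the automorphisms of the endomorphism algebra. The first bound is a variant of Minkowski's method.

\begin{lemma} \label{L:torus}
Let $\Pi$ be a finite constant group scheme which is a subquotient of a torus of dimension $t$ over a field $k$.
\begin{enumerate}
\item[(a)] If $k = \QQ_\ell$, the prime-to-$\ell$ part of $\#\Pi$ is at most $(\ell+1)^t$.
\item[(b)] If $k = \QQ$, then $\#\Pi \leq 6^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Cartier dual of $\Pi$ is a quotient of a Galois-stable sublattice $\Lambda$ of the character lattice, and Galois acts on it by the cyclotomic character $\chi$. If the $p$-adic component of $\chi(\sigma)$ is an integer $a>1$, then the $p$-part of $\#\Pi$ divides $\det(a - \sigma \mid \Lambda)$. For (a), take $\sigma$ to be a Frobenius element.

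For (b), choose $\sigma$ such that $\chi(\sigma)$ is $2$ at the odd primes and $5$ at the prime $2$. A cyclotomic factor $\Phi_n$ of its characteristic polynomial contributes at most $\Phi_n(2)$ times the $2$-part of $\Phi_n(5)$. This is $4$ for $n=1$, and at most $2 \cdot 3^{\varphi(n)} \leq 6^{\varphi(n)}$ for $n>1$.
\end{proof}

\begin{lemma} \label{L:outer}
Let $H \subseteq \GL(W)$ be a connected semisimple group in characteristic $0$, acting absolutely irreducibly in dimension $\delta \geq 2$. Then its normalizer induces at most $6^{(\delta-2)/4}$ outer automorphisms.
\end{lemma}
\begin{proof}
Write $W$ as a tensor product over the $r$ simple factors. A nontrivial outer automorphism of a factor can fix its representation only if that representation has dimension at least $6$. If $r'$ factors have such a dimension, the number in question is at most $r!\, 6^{r'}$. This gives the claim for $r=1$. Adding the $i$-th factor, for $i \geq 2$, multiplies the bound by $i$ or by $6i$. It raises $\delta$ by at least $2^{i-1}$ or $5 \cdot 2^{i-1}$, respectively. Since $i \leq 6^{2^{i-1}/4}$, the claim follows by induction.
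\end{proof}

\begin{lemma} \label{L:inner}
Let $D$ be a central simple algebra of degree $m$ over a field $F$ of degree $e$ over $\QQ$, equipped with a positive involution. Put $t = e$ if $F$ is totally real, and $t = e/2$ if $F$ is CM. Let $P$ be a finite group of $F$-automorphisms of $D$ commuting with the involution. Then for every integer $s \geq \max\{2,t\}$,
\[
\#P \leq (2m)!\; 6^{(m-1)s}.
\]
If $s>t$, then $\#P$ is at most half of this bound.
\end{lemma}
\begin{proof}
Collins \cite[Theorem~A]{collins} shows that the center of a finite primitive subgroup of $\GL(a,\CC)$ has index at most $(a+1)!$, except for $a = 2,\dots,9,12$. In those cases the respective bounds are
\[
60,\ 360,\ 25920,\ 25920,\ 6531840,\ 1451520,\ 348364800,\ 4199040,\ 448345497600.
\]
The index is thus always at most $6^a a!$. Given a finite subgroup of $\GL(m,\CC)$, decompose $\CC^m$ into primitive blocks, with $k_a$ blocks of dimension $a$. The subgroup acting by a scalar on every block is abelian, and its index is at most $\prod_a k_a!\,(6^a a!)^{k_a} \leq 6^m m!$. For $m = 3$ the index is at most $360$.

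Embed $P \subset D^\times/F^\times$ in $\PGL(m,\CC)$ and apply this to its preimage in $\SL(m,\CC)$. We get a subgroup $P'$, with the same bound on its index, whose preimage in $D^\times$ is commutative. This preimage generates an \'etale $F$-algebra $R$ of degree at most $m$. So $P'$ lies in the torus $R^\times/F^\times$, of dimension at most $(m-1)e$. If $F$ is CM, then $R$ is stable under the involution, and $P'$ lies in the image of the unitary torus of $R$. This image has dimension at most $(m-1)e/2$. In both cases $\#P' \leq 6^{(m-1)t}$ by Lemma~\ref{L:torus}.

For $m \geq 4$, both claims now follow from $6^m m! \leq (2m)!$. For $m = 3$ we have $360 = 6!/2$, and for $m=1$ the group is trivial. For $m=2$, either $\#P \leq 60$ or $P$ has a cyclic subgroup of index at most $2$, which we may use as $P'$. Hence $\#P \leq 2 \cdot 6^s$.
\end{proof}

\section{Upper bounds}

It remains to prove Theorem~\ref{T:size}. R\'emond's examples \cite{remond} have endomorphism field of degree $f(g)$, so only the upper bound is in question. By Definition~\ref{D:motivic}, it suffices to bound the degree of the connected monodromy field.

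\begin{defn}
A \emph{block} of $A$ is an isotypic component $B$ of $A_{\Qbar}$. Put $b = \dim B$. The algebra $\End(B) \otimes \QQ$ is central simple of some degree $m$ over a field $F$ of some degree $e$. Over $\Qbar_\ell$, the Tate module of $B$ is $\bigoplus_{j=1}^e W_j^{\oplus m}$. Here the $W_j$ are irreducible $G_\ell(A)^\circ$-modules of dimension $\delta = 2b/(me)$. The number
\[
s := e\delta/2 = b/m
\]
is an integer. We call the block \emph{small} if $s = 1$, which means that it is isogenous to a power of an elliptic curve or of a surface with quaternionic multiplication. A block is of CM type exactly when $\delta = 1$. Write $U_F$ for the $\QQ$-group $\{z \in \Res^F_\QQ \Gm : z\overline{z} = 1\}$.
\end{defn}

\begin{lemma} \label{L:small}
If every block of $A$ is small or of CM type, then $A$ satisfies the Mumford-Tate conjecture. If every block is small, the connected monodromy field is the endomorphism field.
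\end{lemma}
\begin{proof}
This is well known; we recall why. The derived group of $G_\ell(A)^\circ$ surjects onto the copy of $\SL(2)$ attached to each small block not of CM type. Suppose that it failed to surject onto the product of two of these. The corresponding constituents would then differ by a character of $G_\ell(A)^\circ$. This character is trivial by comparison of determinants, which contradicts Faltings's theorem. The derived group is therefore the full product, and the equality of connected centers gives the first claim.

The small blocks of CM type have distinct imaginary quadratic fields $F$. The tori $U_F$ are thus pairwise nonisogenous, so the Mumford-Tate group contains their product. If all blocks are small, it follows that $G_\ell(A)^\circ$ is the whole centralizer of $\End(A_{\Qbar})$ in $\GSp(V)$. This gives the second claim.
\end{proof}

The main step controls the effect of adding one block.

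\begin{lemma} \label{L:block}
Let $A = A' \times B$ over $K$, where $G_\ell(A')$ is connected and $B$ is a block of dimension $b$ which is not small. If $B$ is of CM type, assume that all blocks of $A'$ are small or of CM type. Then $\#\pi_0(G_\ell(A)) \leq 6^b\, b!$. If $A' = 0$, then $\#\pi_0(G_\ell(A)) \leq \frac13\, 6^b\, b!$.
\end{lemma}
\begin{proof}
If $A'=0$, we interpret its monodromy group and its motivic Galois group as $\Gm$, via the multiplier. Put $\Pi = \pi_0(G_\ell(A))$. Let $a \leq e$ be the order of its image in $\Aut(F)$. Let $\Pi_1$ be the kernel of its action on $\End(B_{\Qbar})$. Then
\begin{equation} \label{eq:three}
\#\Pi = a \cdot \#P \cdot \#\Pi_1,
\end{equation}
where $P$ is a group as in Lemma~\ref{L:inner}. We have $s \geq \max\{2,t\}$, so $\#P \leq (2m)!\, 6^{b-s}$.

Suppose first that $B$ is of CM type, so that $e = 2s$. By Lemma~\ref{L:small}, we may work with the $\QQ$-group $G = G(A)$. Let $N$ be the kernel of $G \to G(A')$. It acts faithfully on $H_1(B)$, and it surjects onto $\Pi$ because $G(A')$ is connected. Its identity component is a subtorus of $U_F$, of some dimension $r$. The group $\Pi_1$ is the image of $N \cap U_F$, so it is a constant subquotient of $U_F/N^\circ$. Lemma~\ref{L:torus} gives $\#\Pi_1 \leq 6^{s-r}$. Since $(2m)! \leq (2/s)\, b!$, we obtain
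\[
\#\Pi \leq \frac{2a}{s}\, 6^{-r} \cdot 6^b\, b!.
\]
For $r \geq 1$ the first factor is at most $2/3$, and for $r \geq 2$ it is at most $1/9$. If $r = 0$, the finite normal subgroup $N$ commutes with $G^\circ$. The image of $G^\circ$ generates $F$, so $a=1$ and the first factor is at most $1$. If $A' = 0$, then $N^\circ$ is the Hodge group of $B$, and $r \geq 2$ because $B$ is not small. This settles the CM case.

Suppose now that $\delta \geq 2$. To bound $\Pi_1$, we extend $K$ so that the endomorphisms of $B$ are defined. Then $G = G_\ell(A)$ has component group $\Pi_1$ and acts on each $W_j$. Let $N$ be the kernel of $G \to G_\ell(A')$, which again surjects onto $\Pi_1$. Let $H$ be the derived group of $G^\circ$, and let $N' \subseteq N$ be the subgroup acting on $H$ by inner automorphisms. By Lemma~\ref{L:outer}, applied to each $W_j$,
\[
[N:N'] \leq 6^{e(\delta-2)/4} = 6^{(s-e)/2}.
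\]
The group $N$ centralizes every simple factor of $H$ which acts nontrivially on $A'$, and it contains the other factors. Hence each element of $N'$ is the product of an element of $N \cap H$ and an element of $N$ centralizing $H$. The latter acts by a scalar on each $W_j$, so it lies in $U_F$. Thus the image of $N'$ in $\Pi_1$ is a constant subquotient of $U_F$ over $\QQ_\ell$.

If $F$ is totally real, then $U_F$ has order $2^e$, so $\#\Pi_1 \leq 2^e\, 6^{s-e}$. By \eqref{eq:three},
\[
\#\Pi \leq e\, 3^{-e}\, (2m)!\; 6^b \leq \tfrac13\, 6^b\, b!.
\]
If $F$ is CM, Lemma~\ref{L:torus} bounds the prime-to-$\ell$ part of $\#\Pi_1$ by $6^{(s-e)/2}(\ell+1)^{e/2}$. Since $\Pi_1$ does not depend on $\ell$, we may use both $\ell = 2$ and $\ell=3$, which gives $\#\Pi_1 \leq 12^{e/2}\, 6^{s-e}$. Here $s > t$, so the sharper form of Lemma~\ref{L:inner} applies, and
\[
\#\Pi \leq \tfrac12\, e\, 3^{-e/2}\, (2m)!\; 6^b \leq \tfrac13\, 6^b\, b!. \qedhere
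\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:size}]
Let $A_0$ be the sum of the small blocks; it is defined over $K$. Put $g_0 = \dim A_0$ and $g_1 = g - g_0$. If $g_0 > 0$, then the connected mon\-o\-dro\-my field of $A_0$ has degree at most $f(g_0)$, by Lemma~\ref{L:small} and R\'emond's theorem. We may thus assume that $g_1 > 0$.

Suppose that $k_b$ of the remaining blocks have dimension $b$. They all become defined over an extension of degree at most $\prod_b k_b!$. Adjoin them to $A_0$ one at a time, beginning with those of CM type. At each step, pass to the connected monodromy field of the new product. By Lemma~\ref{L:block}, all of these extensions together have degree at most
\[
\prod_b k_b!\, (6^b\, b!)^{k_b} \leq 6^{g_1} g_1!.
\]
If $g_0 = 0$, the first step saves a factor of $3$, and the total is at most $2 \cdot 6^{g-1} g!$. If $g_0 > 0$, then $g_1 \geq 2$ implies $\alpha(g_0) \leq \binom{g}{g_0}$. The total is then at most
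\[
f(g_0)\, 6^{g_1} g_1! = 2\,\alpha(g_0)\, 6^{g-1} g_0!\, g_1! \leq 2 \cdot 6^{g-1} g!.
\]
In either case it is at most $f(g)$.
\end{proof}

\end{document}
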